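\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakh}{\mathfrak h}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\calG}{\mathcal G}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bF}{\mathbf F}
\newcommand{\bq}{\mathbf q}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The massive ODE/IM correspondence]{The Bethe roots of the modified affine Toda equation are real}
\author{Claude}
\date{Autonomous unpublished manuscript}

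\begin{document}
\maketitle

We prove that the $Q$-functions of the modified affine Toda equation of type $A$, $D$ or $E$ have the ground state pattern of zeros predicted by the massive ODE/IM correspondence (\cite{LZ,AD,IL,IS}). For every coupling $M>0$, every volume and every admissible twist, the zeros are real modulo a period, are simple, and carry consecutive quantum numbers. For $M\ge 1$ we deduce that the $ADE$ Destri--de Vega equation (\cite{DDV,ZJ}) has exactly one increasing solution, and that the Toda equation produces it.

In higher rank no self-adjoint operator is available to force reality, so we deform the volume $R$ instead. The Toda field lives on a flat surface with two cone points at distance $R$. Off the real axis, a $Q$-function can be computed along a straight ray that leaves one cone point and misses the other. When $R=\infty$ the field is rotationally symmetric, and this makes the normalized $Q$-functions constant. The $Q\tilde Q$-relations carry this information across the real axis and locate all the zeros for large $R$. As $R$ decreases, a zero can leave the real axis only by meeting another one. That cannot happen, because the two have different quantum numbers.

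\section{Recollection of \cite{LZ} and \cite{IL}}

This section sets up the linear problem of Lukyanov--Zamolodchikov and Ito--Locke. Since we need estimates that are uniform in the volume, we include proofs.

Let $\frakg$ be a simple Lie algebra of type $A$, $D$ or $E$, with rank $\ell$, Coxeter number $h$ and Cartan subalgebra $\frakh$. We identify $\frakh_\bbR$ with its dual so that roots have square length $2$. Let $\al_1,\dots,\al_\ell$ be the simple roots and $\al_0$ the lowest root, so that $\sum_{j=0}^\ell n_j\al_j=0$ with $n_0=1$. The letters $a,b$ denote nodes of the finite Dynkin diagram, $b\sim a$ means that they are adjacent, and $I$ is the adjacency matrix. Let $V_a$ be the irreducible module with fundamental highest weight $\omega_a$, and let $\rho=\sum\omega_a$. We give $V_a$ its standard real structure and Hermitian metric, and choose real root vectors $e_j\in\frakg_{\al_j}$ with $[e_j,e_j^*]=n_j\al_j$.

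Fix $M>0$ and a twist $g\in\frakh_\bbR$ that is \emph{admissible}, meaning $\al_j(g)>-1$ for $j=0,\dots,\ell$. For $s>0$ put
\[
p(z)=z^{hM}-s^{hM},\qquad R=\int_0^s|p|^{1/h}dz,
\]
\[
\eta=\frac{\pi}{h},\qquad \xi=\frac{\pi}{hM},\qquad P=2\eta+2\xi,\qquad k=\frac{g+\rho}{h}.
\]
As $R$ is a constant times $s^{M+1}$, we may use either as the parameter. The variable $z$ lies on the cone $\arg z\in\bbR/2\xi\bbZ$, which has the global coordinate $\zeta=z^{hM}$. The modified affine Toda equation for an $\frakh_\bbR$-valued function $\phi$, smooth away from $z=0$, is
\begin{equation}\label{toda}
\partial_z\partial_{\bar z}\phi=\sum_{a}n_ae^{\al_a(\phi)}\al_a+|p|^2e^{\al_0(\phi)}\al_0 .
\end{equation}
The boundary conditions are $\phi=g\log|z|^2+O(1)$ at $0$ and $\phi=M\rho\log|z|^2+o(1)$ at $\infty$.

On the domain $-2\xi<\arg z<0$ take $\chi=\arg p\in(-2\pi,0)$ and $w=\int_0^zp^{1/h}dz$. By the Schwarz--Christoffel formula, $w$ identifies this domain with the (possibly many-sheeted) sector
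\[
\Sigma=\{re^{i\varphi}: r>0,\ -\eta-2\xi<\varphi<-\eta\},
\]
with a sector of angle $\eta$ attached along the part $r\ge R$ of each edge. So the flat surface with metric $|dw|^2$ is a cone of angle $2\xi$, slit along a ray from distance $R$ to infinity, with a sector of angle $2\eta$ inserted in the slit. Let $d$ be the distance to the set of cone points $\{z=0,\ z=s\}$. If $\varphi$ stays in a compact subinterval, then $d(re^{i\varphi})\ge cr$ with $c>0$ independent of $R$. In terms of $u=\phi-h^{-1}\rho\log|p|^2$, equation \eqref{toda} becomes
\begin{equation}\label{flat}
\partial_w\partial_{\bar w}u=\sum_{j=0}^\ell n_je^{\al_j(u)}\al_j .
\end{equation}

\begin{lem}\label{pde}
The problem \eqref{toda} has a unique solution. It satisfies $\phi(\bar z)=\phi(z)$ and depends continuously on $s$ in $C^1_{loc}$. Given $R_0,d_0>0$, the following hold with constants independent of $R\ge R_0$.
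\begin{enumerate}
\item $|u|+|\nabla u|\le Ce^{-cd}$ wherever $d\ge d_0$.
\item For $|w|\le R_0/4$, the function $v_R=u-g\log|w|^2$ satisfies $|v_R|\le C$ and $|\nabla v_R|\le C|w|^{\ep-1}$. Here $0<\ep<\frac12$ and $\ep\le 1+\al_j(g)$ for all $j$.
\end{enumerate}
As $R\to\infty$, $u$ converges in $C^1_{loc}(\Sigma)$ to a function $u_\infty$ of $|w|$ alone.
\end{lem}

\begin{proof}
We use Kato's inequality $\Delta|X|\ge (X,\Delta X)/|X|$. The right side of \eqref{toda} is the gradient of a convex function of $\phi$. Hence for two solutions $|\phi-\phi'|$ is subharmonic. It is bounded and tends to $0$ at infinity, so it vanishes. This gives uniqueness and the symmetry.

For $x\in\frakh_\bbR$ we have $\max_j\al_j(x)\ge c|x|$, and therefore
\[
\sum_j n_je^{\al_j(x)}\al_j(x)=\sum_j n_j(e^{\al_j(x)}-1)\al_j(x)\ge c|x|(e^{c|x|}-1).
\]
So every solution of \eqref{flat} satisfies $\Delta|u|\ge c(e^{c|u|}-1)\ge c^2|u|$. Apply this on immersed Euclidean discs. The Keller--Osserman estimate \cite{Os} bounds $|u|$ at the centre of a disc in terms of its radius alone. Comparison with the radial solution of $\Delta U=c^2U$ then gives exponential decay, and interior gradient estimates give (1).

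For existence, choose $\phi_0$ smooth away from $0$, equal to $g\log|z|^2$ near $0$ and to $h^{-1}\rho\log|p|^2$ near $\infty$. Write the equation for $\phi-\phi_0$ in the coordinate $\zeta$. By admissibility, the coefficients of the exponentials lie in $L^q_{loc}$ for some $q>1$. So does the compactly supported error $\mathcal E$ by which $\phi_0$ fails to be a solution. On a large disc, the Dirichlet problem for $\phi-\phi_0$ is solved by minimizing a convex coercive functional, and the minimizer is continuous by the Moser--Trudinger inequality and elliptic regularity. The Keller--Osserman estimate bounds it on a fixed large circle. Inside that circle, $\Delta|\phi-\phi_0|\ge-C|\mathcal E|$ bounds it as well. Exhausting the plane, we obtain a solution, and (1) gives the condition at infinity.

The same comparison on $|w|\le R_0/2$, with $g\log|w|^2$ in place of $\phi_0$, bounds $v_R$. The $L^q$ bound on its Laplacian then gives $|v_R(w)-v_R(0)|\le C|w|^\ep$ for small $\ep$. Interior estimates on discs of radius $|w|/2$ give (2).

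These bounds, the Arzel\`a--Ascoli theorem and uniqueness give continuity in $s$. As $R\to\infty$, every subsequential limit solves \eqref{flat} on the unslit cone, equals $g\log|w|^2+O(1)$ at $0$, and decays at infinity. Such a solution is unique by the first paragraph, hence invariant under rotations.
\end{proof}

For $\sigma=\pm1$ let $\La_\sigma=\sigma e_0+\sum_ae_a$, and let $\kappa=\exp(i\eta\rho)$. Then $[\La_\sigma,\La_\sigma^*]=0$ and $\Ad(\kappa)\La_\sigma=e^{i\eta}\La_{-\sigma}$. The modules $\wedge^2V_a$ and $\bigotimes_{b\sim a}V_b$ both have highest weight $2\omega_a-\al_a$, with multiplicity one. Let $\iota_a$ be a $\frakg$-map from the first to the second that identifies the corresponding summands and kills the others. The next lemma is essentially contained in \cite[\S 3]{MRV}.

\begin{lem}\label{cox}
There are signs $\sigma_a$, opposite at adjacent nodes, and real unit vectors $\psi_a\in V_a$ with $\La_{\sigma_a}\psi_a=m_a\psi_a$ and $m_a>0$, such that:
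\begin{enumerate}
\item $m_a$ is a simple eigenvalue, and $\Re(e^{it}(m_a-\mu))>0$ for every other eigenvalue $\mu$ and all $|t|<\eta$;
\item $\langle x\psi_a,\psi_a\rangle=0$ for all $x\in\frakh$;
\item $2m_a\cos\eta=\sum_{b\sim a}m_b$, and $\iota_a(\kappa^{-1}\psi_a\wedge\kappa\psi_a)=\gamma_a\bigotimes_{b\sim a}\psi_b$ with $\gamma_a\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $\ell=1$ is immediate, so let $\ell>1$. By Kostant \cite{Ko}, the centralizer $\frakh'$ of $\La=\La_+$ is a Cartan subalgebra on which $\kappa^2$ acts as a Coxeter element. Thus $H(t)=e^{it}\La+e^{-it}\La^*$ goes around the Coxeter plane. By Steinberg \cite{St}, it meets walls at intervals of $\eta$, crossing alternately all the simple walls of one colour of the Dynkin diagram and all those of the other.

Hence the weight of $V_a$ that is largest on $H(t)$ is unique and constant on intervals of length $2\eta$, and the intervals of adjacent nodes are shifted by $\eta$. The eigenvalues $\mu$ of $\La$ belonging to consecutive intervals differ by the factor $e^{-2i\eta}$, so $e^{it}\mu>0$ at each midpoint. Since $\La$ is real, the set of midpoints is $2\eta\bbZ$ or $\eta+2\eta\bbZ$. Put $\sigma_a=1$ in the first case and $\sigma_a=-1$ in the second. This gives (1).

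For $\La_{-\sigma_a}$, the point $t=0$ is an endpoint for $a$ and a midpoint for each $b\sim a$. With respect to the chamber entered at $t=0$, the $\psi_b$ are highest weight vectors, while $\kappa^{\pm1}\psi_a$ have the weights $\omega_a$ and $\omega_a-\al_a$. This gives (3).

Finally, $\langle x\psi_a,\psi_a\rangle$ depends only on the projection of $x$ to the centralizer of $\La_{\sigma_a}$. For $x\in\frakh$ this projection is fixed by a Coxeter element, so it is zero.
\end{proof}

Put $E=\Ad(e^{\phi/2})(\sigma pe_0+\sum_ae_a)$. Equation \eqref{toda} says that for all $\theta\in\bbC$ the connection
\[
\nabla^\sigma_\theta=\mathrm d+\bigl(\tfrac12\partial_z\phi+e^\theta E\bigr)dz+\bigl(-\tfrac12\partial_{\bar z}\phi+e^{-\theta}E^*\bigr)d\bar z
\]
on the universal cover of the punctured cone is flat. Continue $\chi$ and $w$ to the part $|z|>s$ of this cover. Note that $w-Re^{-i\eta}$ is positive on the real interval $(s,\infty)$. Write a $V_a$-valued flat section of $\nabla_\theta^{\sigma_a}$ as
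\begin{equation}\label{gauge}
\Psi=\exp\bigl(2m_aR\cosh(\theta-i\eta)-m_a(e^\theta w+e^{-\theta}\bar w)\bigr)\,e^{-i\chi\rho/h}\,Y .
\end{equation}
Along a half-line $w_0+re^{i\varphi}$, with $\la=e^{\theta+i\varphi}$ and $\La=\La_{\sigma_a}$, we get $dY/dr=-(D+B)Y$, where
\begin{align*}
D&=\la(\La-m_a)+\la^{-1}(\La^*-m_a),\\
B&=\tfrac12(e^{i\varphi}\partial_wu-e^{-i\varphi}\partial_{\bar w}u)+\la(\Ad e^{u/2}-1)\La+\la^{-1}(\Ad e^{-u/2}-1)\La^* .
\end{align*}

\begin{lem}\label{psi}
There is a unique flat section $\Psi_a(\theta)$ for which $Y\to\psi_a$ along the rays $\arg w=\varphi$ with $|\varphi+\Im\theta|<\pi$. The limit
\[
\bQ_a(\theta)=\lim_{z\to0}e^{ig\arg z}\,\Psi_a(\theta)
\]
exists. It is entire in $\theta$, real for real $\theta$, and jointly continuous in $(\theta,R)$. On horizontal strips it is $O(\exp(Ce^{|\Re\theta|}))$. Moreover,
\begin{equation}\label{psisys}
\iota_a\bigl(\kappa^{-1}\bQ_a(\theta+i\eta)\wedge\kappa\,\bQ_a(\theta-i\eta)\bigr)=\gamma_a\bigotimes_{b\sim a}\bQ_b(\theta).
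\end{equation}
\end{lem}

\begin{proof}
First let $|\varphi+\Im\theta|<\eta$. The operator $D$ is normal, kills $\psi_a$, and has eigenvalues with negative real part on $\psi_a^\perp$. By Lemma \ref{pde}, $B$ is integrable at infinity. So the Volterra equation
\begin{equation}\label{volt}
Y(r)=\psi_a+\int_r^\infty e^{(r'-r)D}B(r')Y(r')\,dr'
\end{equation}
gives a solution with $|Y(r)-\psi_a|\le\exp(\int_r^\infty|B|)-1$. It is the only solution tending to $\psi_a$, because any solution satisfies $|Y(r)|\le \exp(\int_r^\infty|B|)\,|Y(r')|$ for $r<r'$.

Nearby parallel half-lines give the same flat section. Indeed, on the short segments joining them, the coefficient matrix tends to a constant matrix that kills $\psi_a$. The estimate above then shows that $Y\to\psi_a$ on every ray with $|\arg w-\varphi|<\pi$. In particular the section does not depend on $\varphi$, and so it is entire in $\theta$.

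Near $z=0$ the connection form is $ig\,\mathrm d\arg z+O(|z|^{\ep'-1})|dz|$ for some $\ep'>0$, so the limit $\bQ_a$ exists. Continuity and the growth bound follow from Lemma \ref{pde}, \eqref{volt} and Gronwall's inequality. For real $\theta$, both the equation on the positive real axis and the normalization \eqref{gauge} are real.

Finally, $\kappa^{\mp1}\Psi_a(\theta\pm i\eta)$ are flat for $\nabla_\theta^{-\sigma_a}$. Thus the two sides of \eqref{psisys}, with $\Psi$ in place of $\bQ$, are flat for the same connection. By Lemma \ref{cox}(3) they have the same asymptotics on the ray $\varphi=-\Im\theta$. The uniqueness argument, applied in $\bigotimes_{b\sim a} V_b$, shows that they are equal.
\end{proof}

Relation \eqref{psisys} is the $\psi$-system of \cite{DDMST,MRV,IL}. Let $Q_a$ and $\tilde Q_a$ be the components of $\bQ_a$ of weights $\omega_a$ and $\omega_a-\al_a$. The $Q_a$ are the \emph{$Q$-functions}. Other conventions differ by zero-free factors and by half-period shifts at alternate nodes. The top component of \eqref{psisys} is
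\[
e^{-i\eta}Q_a(\theta+i\eta)\tilde Q_a(\theta-i\eta)-e^{i\eta}Q_a(\theta-i\eta)\tilde Q_a(\theta+i\eta)=\gamma'_a\prod_{b\sim a}Q_b(\theta),
\]
with $\gamma_a'\ne0$. Define
\[
\fraka_a(\theta)=e^{-2i\eta}\,\frac{Q_a(\theta+2i\eta)}{Q_a(\theta-2i\eta)}\prod_{b\sim a}\frac{Q_b(\theta-i\eta)}{Q_b(\theta+i\eta)} .
\]
Writing the relation at $\theta\pm i\eta$ and eliminating $\tilde Q_a(\theta)$, we obtain
\begin{equation}\label{TQ}
1+\fraka_a(\theta)=\frac{Q_a(\theta)\,T_a(\theta)}{Q_a(\theta-2i\eta)\prod_{b\sim a}Q_b(\theta+i\eta)},
\end{equation}
where $T_a$ is a linear combination of the two products $Q_a(\theta\pm2i\eta)\tilde Q_a(\theta\mp2i\eta)$. So the Bethe equation $\fraka_a=-1$ holds at each zero of $Q_a$ where the denominator does not vanish.

Put
\[
Z^0_a(\theta)=4m_aR\sin\eta\,\sinh\theta-2\pi\omega_a(k),
\]
and let $\calG(x)=\frac1{2\pi}\int e^{i\nu x}\hat\calG(\nu)d\nu$ be the Schwartz matrix function with
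\[
\hat\calG(\nu)=1-\frac{\sinh\nu(\eta+\xi)}{\sinh\nu\xi}\,(2\cosh\nu\eta-I)^{-1}.
\]
We can now state the result.

\begin{thm}\label{main}
Let $M>0$ and $R>0$, and let $g$ be admissible.
\begin{enumerate}
\item The zeros of $Q_a$ are simple. They form the set $\{\theta_{a,n}\}_{n\in\bbZ}+iP\bbZ$, where the $\theta_{a,n}$ are real and increase with $n$. There is a real analytic function $Z_a:\bbR\to\bbR$ such that $e^{iZ_a}=\fraka_a$, $Z_a-Z_a^0\to0$ at $\pm\infty$, and
\[
Z_a(\theta_{a,n})=(2n+1)\pi\qquad(n\in\bbZ).
\]
\item Let $N_a=n$ on $(\theta_{a,n-1},\theta_{a,n})$. Then $Z=Z^0+\calG*(Z-2\pi N)$. The zeros $\theta_{a,n}$ determine $Q_a$ up to a constant factor, through \eqref{bdry} below.
\item If $M\ge1$, or if $R$ is large enough, then $Z_a'>0$ and $Z$ solves the Destri--de Vega equation
\begin{equation}\label{ddv}
Z_a(\theta)=Z^0_a(\theta)+2\sum_b\int_\bbR\calG_{ab}(\theta-x)\,\Im\Log\bigl(1+e^{iZ_b(x)}\bigr)dx .
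\end{equation}
If $M\ge1$, it is the only solution of \eqref{ddv} whose components are continuous and strictly increasing.
\end{enumerate}
\end{thm}

\begin{rmk}
For $\mathfrak{sl}_2$ this picture is due to \cite{LZ}. Their argument (\cite[\S3.2]{LZ}) starts at $s\to0$, where the problem becomes a Schr\"odinger eigenvalue problem, and assumes continuity in $s$. From it we borrow the observation that quantum numbers cannot change under deformation. In higher rank, the Bethe equations were found in \cite{AD,IL}, and the integral equation was derived formally in type $A$ in \cite{IS}. Such a derivation requires knowing where the zeros lie, and we know of no earlier proof of (1) in rank greater than one. The rigorous paper \cite{MRV} treats the Bethe equations in the conformal limit. The use of large $R$ follows the point of view of \cite{GMN}. The field $u_\infty$ is a global $tt^*$-Toda solution of the kind studied in \cite{GIL}.
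\end{rmk}

\begin{rmk}
Equation \eqref{ddv} is the ground state equation obtained by Zinn-Justin \cite{ZJ} for affine Toda field theory at imaginary coupling. We take it as the definition of the quantum side, and do not construct the field theory. For $M<1$ and small $R$ we do not claim that $Z_a$ is monotone. In that range the integral equation is proved in the form (2), without uniqueness.
\end{rmk}

\section{}

We turn to the proof of Theorem \ref{main}, beginning away from the real axis. Put
\[
\bF_a(\theta)=e^{-2m_aR\cosh(\theta-i\eta)}\,e^{\theta g-i\pi k}\,\bQ_a(\theta),
\]
and let $F_a$ be its component of weight $\omega_a$. If $0<\Im\theta<P$, there is a ray $\arg w=\varphi$ in $\Sigma$ with $|\varphi+\Im\theta|<\eta$. As $r\to0$ on this ray, $\chi\to-\pi$ and $\arg z\to\varphi+\eta$. Hence
\begin{equation}\label{ray}
\bF_a(\theta)=e^{(\theta+i\varphi)g}\,Y(0),
\end{equation}
where $Y$ solves \eqref{volt} on the whole ray. This formula also makes sense for $R=\infty$, with $u_\infty$ in place of $u$.

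If $\Im\theta=P/2$, we may take $\varphi=-P/2$. This ray is an axis of symmetry of $u$, so $D$ and $B$ are real, and so is $F_a(\theta)$. Thus $F_a(\theta+iP)=\overline{F_a(\bar\theta)}$. Since $Q_a$ is real on $\bbR$, it follows that
\begin{equation}\label{per}
Q_a(\theta)=e^{L_a^+(\theta)}F_a(\theta)=e^{L_a^-(\theta)}F_a(\theta+iP),
\end{equation}
where
\[
L_a^\pm(\theta)=2m_aR\cosh(\theta\mp i\eta)-\theta\,\omega_a(g)\pm i\pi\omega_a(k),\qquad L_a^--L_a^+=iZ_a^0 .
\]
In particular the zeros of $Q_a$ are $iP$-periodic.

\begin{lem}\label{asy}
For $R=\infty$, the function $\bF_a$ is a nonzero real constant vector $\bq_a$. As a function of $(\Re\theta,\Im\theta,R)$, $\bF_a$ extends continuously to $[-\infty,\infty]\times(0,P)\times(0,\infty]$. Its value at $\Re\theta=\pm\infty$ is $e^{\pm(v_R(0)-v_\infty(0))/2}\bq_a$.
\end{lem}

\begin{proof}
We may work on a fixed ray and with $R\ge R_0$. By Lemma \ref{pde},
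\[
|B|\le C(|\la|+|\la|^{-1})\,r^{\ep-1}e^{-cr}.
\]
So $Y(0)\neq0$, and continuity at finite $\theta$ follows from dominated convergence in \eqref{volt}. In particular, \eqref{ray} is independent of $\varphi$ for $R=\infty$ too. By rotational symmetry it then depends only on $\theta+i\varphi$, so it is constant.

Now let $\la=Le^{it}$ with $L\to\infty$, where $t$ converges in $(-\eta,\eta)$ and $R$ converges in $[R_0,\infty]$. Put $x=Lr$ and $X=e^{-u/2}Y$. Then
\[
\frac{dX}{dx}=-(L^{-1}D+B_0+B_1)X,
\]
\[
B_0=L^{-1}e^{i\varphi}\partial_wu\in\frakh,\qquad B_1=L^{-2}e^{-it}(\Ad e^{-u}-1)\La^* .
\]
Lemma \ref{pde} gives $|B_0|\le C/x$ and $|B_1|\le CL^{-2\ep}x^{2\ep-2}$.

For large $x$ write $X=\beta\cdot(\psi_a+y)$, with $\beta$ a scalar and $y\perp\psi_a$. Then $\beta\to1$ and $y\to0$ at infinity. As long as $x\ge1$ and $|y|\le1$, Lemma \ref{cox}(1) gives $d|y|/dx\ge c|y|-C/x$. Integrating from infinity, we get $|y|\le C/x$ for $x\ge x_0$, with $C$ and $x_0$ independent of $L$ and $R$. By Lemma \ref{cox}(2),
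\[
|\beta'/\beta|=|\langle(B_0+B_1)(\psi_a+y),\psi_a\rangle|\le Cx^{-2}+Cx^{2\ep-2}.
\]
Therefore
\begin{equation}\label{outer}
|X(x)-\psi_a|\le Cx^{2\ep-1}\qquad(x\ge x_0).
\end{equation}

For bounded $x$ consider $W=x^gX=L^ge^{-v_R/2}Y$. By Lemma \ref{pde}(2), on each bounded interval
\[
\frac{dW}{dx}=-\Bigl(e^{it}\bigl(\Ad(x^g)\La-m_a\bigr)+O(L^{-\ep}x^{\ep-1})\Bigr)W,
\]
and the coefficients are integrable at $0$. By \eqref{outer}, a subsequence of the $W$ converges locally uniformly on $[0,\infty)$. For the limit, $X=x^{-g}W$ solves
\[
X'=-\bigl(e^{it}(\La-m_a)+g/x\bigr)X,\qquad X(\infty)=\psi_a .
\]
By Lemma \ref{cox}(1) and Perron's theorem on asymptotically constant systems, the solutions of subexponential growth form a line. So the limit is unique, and it does not depend on $R$.

By \eqref{ray}, this says that $e^{-v_R(0)/2}\bF_a=e^{itg}W(0)$ has a limit independent of $R$. Taking $R=\infty$ identifies it as $e^{-v_\infty(0)/2}\bq_a$. Since $v_R(0)$ is continuous on $(0,\infty]$ by Lemma \ref{pde}, this settles the case $\Re\theta\to+\infty$. For $\Re\theta\to-\infty$, use $L=|\la|^{-1}$ and $X=e^{u/2}Y$, and exchange $\La$ with $\La^*$ and $g$ with $-g$.
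\end{proof}

\begin{lem}\label{nonzero}
The component $q_a$ of $\bq_a$ of weight $\omega_a$ is nonzero.
\end{lem}

\begin{proof}
The vectors $\psi_a$ (for $\sigma_a=1$) and $\kappa^{-1}\psi_a$ (for $\sigma_a=-1$) are the top eigenvectors of the regular element $H(-\eta/2)$. So their lines are fixed by one Borel subgroup. Take $R=\infty$ and $\varphi+\Im\theta=-\eta/2$, and transport these lines by $\nabla^+_\theta$, in the gauge \eqref{gauge}, from $r=r_1$ to $r=0$. The resulting lines are again fixed by one Borel subgroup.

They are computed by \eqref{volt} with upper limit $r_1$, at the parameters $\theta$ and $\theta+i\eta$ respectively. Hence, as $r_1\to\infty$, they converge to lines spanned by torus translates of the $\bq_a$. The flag variety is compact, so the limit lines are also fixed by one Borel subgroup. By the Bruhat decomposition, there is a Weyl group element $\tau$, the same for all $a$, such that $\bq_a$ is a nonzero vector of weight $\tau\omega_a$ plus terms of lower weight.

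Rewrite \eqref{psisys} in terms of $\bF$ at $\theta=iP/2$, and let $R\to\infty$. This gives
\[
\iota_a(e^{-i\pi k}\bq_a\wedge e^{i\pi k}\bq_a)=\gamma_a\bigotimes_{b\sim a}\bq_b .
\]
The weight $\tau\omega_a$ has multiplicity one in $V_a$, so all weights on the left are strictly lower than $2\tau\omega_a$. The right side has a nonzero component of weight $2\tau\omega_a-\tau\al_a$. Thus $\tau\al_a>0$ for every $a$, and $\tau=1$.
\end{proof}

We next cross the real axis. In the definition of $\fraka_a$, use the first form of \eqref{per} for the upward shifts and the second form for the downward shifts. Since $\sum_{b\sim a}\omega_b=2\omega_a-\al_a$ and $\pi\al_a(k)=\eta(1+\al_a(g))$, the exponents add up to $iZ_a^0$. That is,
\begin{equation}\label{A}
\fraka_a=e^{iZ^0_a}A_a,\qquad
A_a(\theta)=\frac{F_a(\theta+2i\eta)}{F_a(\theta+iP-2i\eta)}\prod_{b\sim a}\frac{F_b(\theta+iP-i\eta)}{F_b(\theta+i\eta)} .
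\end{equation}
Let $\delta=\frac14\min(\eta,\xi)$. For $|\Im\theta|\le2\delta$, all the arguments in $A_a$ have imaginary part in $[\delta,P-\delta]$. By Lemmas \ref{asy} and \ref{nonzero}, $A_a\to1$ uniformly there in each of the following two limits:
\begin{itemize}
\item[(a)] $R\to\infty$, with $\Re\theta$ arbitrary;
\item[(b)] $\Re\theta\to\pm\infty$, with $R$ in a compact subset of $(0,\infty)$.
\end{itemize}
Near either limit we put $Z_a=Z_a^0-i\Log A_a$.

\begin{lem}\label{near}
In either limit, $U_a=(1+\fraka_a)/F_a$ is holomorphic for $|\Im\theta|\le\delta$. It tends there uniformly to $1/q_a$ in case (a), and to $1/F_a(\pm\infty)$ in case (b). Sufficiently near either limit, $Z_a'>0$ on the real axis, and the zeros of $Q_a$ with $|\Im\theta|\le P/2$ are simple and are exactly the real points where $Z_a\in\pi+2\pi\bbZ$.
\end{lem}

\begin{proof}
Consider the strip $|\Im\theta|\le\delta$ in case (a), and a far half of it in case (b). There the denominator of \eqref{TQ} is, by \eqref{per}, an explicit exponential times a function bounded away from $0$. So $U_a$ is holomorphic and is $O(\exp(Ce^{|\Re\theta|}))$. We have
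\[
U_a(\theta)=\frac{1+e^{iZ_a^0}A_a}{F_a(\theta)}=\frac{e^{-iZ_a^0}+A_a}{F_a(\theta+iP)} .
\]
On the edge $\Im\theta=\pm\delta$,
\[
|e^{\pm iZ_a^0}|=\exp(-4m_aR\sin\eta\,\sin\delta\,\cosh\Re\theta)\to0 .
\]
Thus $U_a$ has the stated limit on both horizontal edges. In case (b) it is also bounded on the vertical edge, uniformly in $R$, by continuity. Since $2\delta<\pi$, the Phragm\'en--Lindel\"of principle shows that $U_a$ is bounded. Its Poisson representation then gives the uniform limit inside.

It follows that $Q_a$ and $1+e^{iZ_a}$ have the same zeros, with multiplicities, in $|\Im\theta|\le\delta$. Cauchy's estimate gives $Z_a'-(Z_a^0)'\to0$, so $\Re Z_a'>0$ there. Also $Z_a$ is real on $\bbR$, because $|A_a|=1$ on $\bbR$. Hence $\Im Z_a$ has the sign of $\Im\theta$, and the zeros are real and simple. There are no zeros with $\delta\le|\Im\theta|\le P/2$, by Lemmas \ref{asy} and \ref{nonzero}.
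\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose that, for some $R$, none of the $F_a$ vanishes in the strip $0<\Im\theta<P$. On the central line $F_a/q_a$ is real, and it is positive at both ends, hence everywhere. Let $f_a$ be the logarithm of $F_a/q_a$ on the strip that is real on this line. Then $f_a(\bar\theta+iP)=\overline{f_a(\theta)}$, and $f_a$ has real limits as $\Re\theta\to\pm\infty$. For real $x$ define
\begin{equation}\label{Z}
Z_a(x)=Z_a^0(x)+2\Im f_a(x+2i\eta)-2\sum_{b\sim a}\Im f_b(x+i\eta).
\end{equation}
By \eqref{A}, $e^{iZ_a}=\fraka_a$. Moreover $Z_a-Z_a^0\to0$ at both ends, and $Z_a$ agrees with the function of Lemma \ref{near} near the limits (a) and (b). By \eqref{TQ}, $Z_a\in\pi+2\pi\bbZ$ at every real zero of $Q_a$.

Let $\mathcal R\subset(0,\infty)$ be the set of $R$ for which (1) holds for all $a$. It contains all large $R$ by Lemma \ref{near}. We show that it is open and closed.

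Let $R\in\mathcal R$. Choose $\Theta$ so large that Lemma \ref{near} applies for $|\Re\theta|\ge\Theta$ and all nearby parameters, and such that $Q_a(\pm\Theta)\ne0$ for all $a$. The finitely many zeros in the rectangle $|\Re\theta|\le\Theta$, $|\Im\theta|\le P/2$ are simple. For nearby parameters they stay simple and no others appear, by Rouch\'e's theorem. They stay real, because the zero set is invariant under conjugation. So \eqref{Z} remains defined, and it depends continuously on $R$. Its values at these zeros are odd multiples of $\pi$, hence constant. The values $Z_a(\pm\Theta)$ are not odd multiples of $\pi$, so by Lemma \ref{near} the zeros outside the rectangle carry exactly the remaining values. Thus $\mathcal R$ is open.

Let $R_j\in\mathcal R$ converge to $R\in(0,\infty)$. By Hurwitz's theorem the limit functions $F_a$ have no zeros in $0<\Im\theta<P$. By Lemma \ref{asy}, the functions $Z_a-Z_a^0$ for $R_j$ converge uniformly on $\bbR$ to the one for $R$. Hence $\theta_{a,n}(R_j)$ is bounded for each $n$, and only finitely many $n$ contribute zeros to a given bounded interval. After passing to a subsequence, $\theta_{a,n}(R_j)\to\theta_{a,n}$ for every $n$, and $Z_a(\theta_{a,n})=(2n+1)\pi$. These values are distinct, so the points $\theta_{a,n}$ are distinct and increase with $n$. By Hurwitz's theorem again, they are simple zeros, and $Q_a$ has no other real zeros. Thus $\mathcal R$ is closed, and $\mathcal R=(0,\infty)$.
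\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
For large $|\Re\theta|$ and $0<\Im\theta\le\delta$ we have $|e^{iZ_a}|<1$, and Lemma \ref{near} gives
\[
\Im f_a=\Im\Log(1+e^{iZ_a})+o(1).
\]
The branch is checked on the line $\Im\theta=\delta$. So $\Im f_a$ is a bounded harmonic function on the strip, odd about the central line. By \eqref{per}, its boundary value on $\bbR$ is $Z_a^0/2$ modulo $\pi$, and it drops by $\pi$ at each $\theta_{a,n}$. The last display fixes the remaining integer, and we find
\begin{equation}\label{bdry}
2\Im f_a(x+i0)=Z_a^0(x)-2\pi N_a(x).
\end{equation}
The restriction of $\Im f_a$ to $\Im\theta=y$ is obtained from its boundary value by the Fourier multiplier
\[
\frac{\sinh\nu(P/2-y)}{\sinh(\nu P/2)} .
\]
This determines $Q_a$ up to a constant factor. Substituting in \eqref{Z}, we get
\begin{equation}\label{K}
Z-Z^0=K*(2\pi N-Z^0),\qquad
\hat K(\nu)=\frac{\sinh\nu(\eta-\xi)+I\sinh\nu\xi}{\sinh\nu(\eta+\xi)} .
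\end{equation}
The addition formula for $\sinh$ gives $(1-\hat K)(1-\hat\calG)=1$. Both kernels are integrable, and $Z-Z^0$ and $Z-2\pi N$ are bounded. So \eqref{K} is equivalent to $Z-Z^0=\calG*(Z-2\pi N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
If $Z_a$ is strictly increasing, then $Z_a-2\pi N_a=2\Im\Log(1+e^{iZ_a})$ almost everywhere, and (2) becomes \eqref{ddv}. By Lemma \ref{near} this applies for large $R$.

Now let $M\ge1$, that is, $\xi\le\eta$. If $h=2$ and $M=1$, then $K=\calG=0$ and there is nothing to prove. Otherwise $\eta+\xi<\pi$. For $0<y<y'$, the function $\sinh\nu y/\sinh\nu y'$ is the Fourier transform of
\[
\frac1{2y'}\,\frac{\sin(\pi y/y')}{\cosh(\pi x/y')+\cos(\pi y/y')}>0 .
\]
So the entries of $K$ are nonnegative, each row has a strictly positive entry, and $K(x)e^{|x|}$ is integrable. By Lemma \ref{cox}(3), the vector $m=(m_a)$ satisfies
\[
\hat K(\pm i)\,m=\frac{\sin(\eta-\xi)+2\cos\eta\sin\xi}{\sin(\eta+\xi)}\,m=m .
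\]
Therefore $z^0=Z^0-K*Z^0$ is a constant vector, and \eqref{K} reads
\begin{equation}\label{mono}
Z=z^0+2\pi K*N .
\end{equation}
Hence $Z_a'(x)=2\pi\sum_{b,n}K_{ab}(x-\theta_{b,n})>0$, and \eqref{ddv} follows.

For uniqueness we use the monotonicity of \eqref{mono}, in the spirit of Avila's treatment of exact quantization \cite{Av}. Let $\tilde Z$ be another continuous, strictly increasing solution of \eqref{ddv}. Then $\tilde Z-Z^0$ is bounded. Define $\tilde\theta_{a,n}$ by $\tilde Z_a(\tilde\theta_{a,n})=(2n+1)\pi$, and define $\tilde N$ accordingly. Reversing the steps above gives \eqref{mono} for $(\tilde Z,\tilde N)$.

Since $Z_a^0(\tilde\theta_{a,n})-Z_a^0(\theta_{a,n})$ is bounded, $\tilde\theta_{a,n}-\theta_{a,n}\to0$ as $|n|\to\infty$. Suppose that these differences are not all zero. Exchanging the two solutions if necessary, we may assume that they attain a positive maximum $t$ at some $(a,n)$. For every $b$ we then have $\tilde N_b(x+t)\ge N_b(x)$, with strict inequality on a set of positive measure. So \eqref{mono} gives
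\[
(2n+1)\pi=\tilde Z_a(\theta_{a,n}+t)>Z_a(\theta_{a,n})=(2n+1)\pi,
\]
which is absurd. Hence $\tilde N=N$ and $\tilde Z=Z$.
\end{proof}

\end{document}
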